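# Homogeneous functors with reality via Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taggart classified the $n$-homogeneous functors of unitary calculus with reality by spectra with an action of $C_2\ltimes \mathrm U(n)$, using a zig-zag of three Quillen equivalences. We give a short proof from the definitions and replace the zig-zag by a single Quillen equivalence. Earlier proofs rest on Weiss's inductive computation of all the derivatives of the model functors. We replace that computation by a count. The spectrum of natural self-maps of $V\mapsto S^{nV}$ has $2^n$ cells, and it retracts onto $\Sigma^\infty \mathrm U(n)_+$, whose homology has rank $2^n$. Both the cells and the retraction come from the Gram–Schmidt process.

## 1. Introduction

### Definitions

Fix $n\ge 1$, and put $H=\mathrm U(n)$ and $G=C_2\ltimes H$. Spaces are compactly generated and weak Hausdorff.

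Let $\mathcal J$ be the category of finite-dimensional Hermitian spaces and linear isometries. A *functor* is a continuous functor $\mathcal J\to\mathrm{Top}_*$, and $\mathrm{Nat}(E,F)$ is the space of natural maps. Every object of $\mathcal J$ is isomorphic to a complexification, and we restrict to these objects whenever conjugation matters.

A *functor with reality* has $C_2$-actions on its values for which the maps $\mathcal J(V,W)_+\wedge F(V)\to F(W)$ are equivariant. These functors and their equivariant natural maps form a category $\mathcal E$. Level equivalences, level fibrations and $\mathrm{Nat}$ always refer to underlying functors.

Write $mV=\mathbb C^m\otimes V=\mathrm{Hom}(\mathbb C^m,V)$, and put
$$A_m(V)=S^{mV},\qquad Z_m(V)=S(mV)_+,$$
where $S(-)$ is the unit sphere. Define
$$F^{(m)}(V)=\mathrm{Nat}(A_m,F(V\oplus-)),\qquad \tau_mF(V)=\mathrm{Nat}(Z_{m+1},F(V\oplus -)),$$
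$$T_mF=\operatorname{hocolim}(F\to\tau_mF\to\tau_m^2F\to\cdots).$$
If $F$ has reality, so do these functors, by conjugation. Since $A_{m+1}$ is the mapping cone of $Z_{m+1}\to S^0$, the derivative $F^{(m+1)}$ is the homotopy fibre of $F\to\tau_mF$.

A functor $F$ is *$n$-polynomial* if $F\to\tau_nF$ is a level equivalence. It is *$n$-homogeneous* if also $T_{n-1}F\simeq *$. This is the sphere-bundle form of the definition, which is the form used in the proofs in [T2]. Appendix A.1 compares it with the form using a poset of subspaces.

In the *$n$-homogeneous model structure* on $\mathcal E$:

- $f$ is a weak equivalence if $(T_nf)^{(n)}$ is a level equivalence;
- $f$ is a fibration if it is a level fibration and the square $f\to T_nf$ is levelwise homotopy cartesian.

The fibrant objects are the $n$-polynomial functors.

Let $\mathrm{Sp}[G]$ be the category of orthogonal spectra with a $G$-action. Its stable equivalences and fibrations are those of the underlying spectra.

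### The theorem

**Theorem.** *Let $n\geq1$, and give $\mathcal E$ the $n$-homogeneous model structure.*

**(a)** *There is a Quillen equivalence $L:\mathrm{Sp}[G]\rightleftarrows\mathcal E:R$.*

**(b)** *For every $\Theta\in \mathrm{Sp}[G]$, the functor with reality*
$$V\longmapsto\Omega^\infty\big[(S^{nV}\wedge\Theta)_{h\mathrm U(n)}\big]$$
*is $n$-homogeneous. Every $n$-homogeneous $F\in\mathcal E$ is connected to this functor, with $\Theta=RF$, by level equivalences in $\mathcal E$.*

**(c)** *The three adjunctions in Taggart's zig-zag, recalled in Section 6, are Quillen equivalences. For $n$-polynomial $F$, the derived image $\Theta^n_F$ of $F$ under the zig-zag is equivalent to $RF$ in $\mathrm{Sp}[G]$.*

Parts (b) and (c) contain the main theorem of [T2, §§5–7]. For $n=0$ the differentiation adjunction is the identity, and there is no classification by spectra.

### Earlier proofs

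Weiss proved the classification in orthogonal calculus [W1, Theorem 7.3]. Barnes and Oman [BO] lifted it to a zig-zag of two Quillen equivalences. Taggart adapted their argument to unitary calculus [T1] and then to calculus with reality [T2], where he notes that the three steps of his zig-zag cannot be composed.

The central computation in these proofs is [W1, Example 5.7]. It identifies the $i$-th derivative of the functor in (b), together with its structure maps, by induction on $i$.

The shortest later argument I know is the Morita-theoretic one of Barnes, Kędziorek and Taggart [BKT]. It treats spectrum-valued functors without reality, and it obtains the required mapping spectra by tracing through the same Example 5.7. Anel, Biedermann, Finster and Joyal [ABFJ] give a topos-theoretic construction of the Weiss tower, from which stability of the layers follows.

### What is new

1. **A count replaces Weiss's induction** (Proposition 3). No intermediate derivative is computed.
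2. **One adjunction replaces three.** To my knowledge, part (a) is new. The proofs of (a) and (b) use no intermediate model category. They also need no comparison of $(\Omega^\infty -)_{hH}$ with $\Omega^\infty(-_{hH})$, no prior delooping theorem and no Morita theory.
3. **One cell structure** (Lemma 1) supplies the count, the finiteness statements and the connectivity estimate for $\tau_m$.

Sections 2–5 prove (a) and (b) without quoting any theorem of functor calculus. Lemmas 2 and 6 are versions of results of Weiss ([W2] and [W1, Proposition 5.10]), reproved from Lemma 1. The appendix reproves the standard facts presupposed by the definitions, in particular that $T_nF$ is $n$-polynomial.

The cells in Lemma 1 are modelled on Schubert cells. The functor $R$ extends a construction of Schwede for Real spectra, used in [T2, §5].

We assume classical homotopy theory and the basic theory of model categories and orthogonal spectra [Ho, MMSS]. In particular, we use these two facts.

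- A stable fibration is a level fibration whose squares of adjoint structure maps are homotopy cartesian [MMSS, Proposition 9.5].
- Write $\mathrm{sh}^WX=X(W\oplus-)$. The maps $S^W\wedge X\to\mathrm{sh}^WX$ and $X\to\Omega^W\mathrm{sh}^WX$ are stable equivalences [S, Proposition 3.1.25].

## 2. Cells and connectivity

A *$(k,d)$-cell* is $\mathcal J(\mathbb C^k,-)_+\wedge D^d_+$, attached along $\mathcal J(\mathbb C^k,-)_+\wedge S^{d-1}_+$. A functor is *finite* if it is built from $*$ by attaching finitely many cells.

By Yoneda, attaching a $(k,d)$-cell to $B$ changes $\mathrm{Nat}(B,F)$ by a pullback of the fibration
$$F(\mathbb C^k)^{D^d}\to F(\mathbb C^k)^{S^{d-1}}.$$
So for finite $B$, the functor $\mathrm{Nat}(B,-)$ preserves level equivalences, level fibrations, homotopy pullbacks and filtered homotopy colimits.

**Lemma 1.** *The functor $Z_m$ is finite, with $2^m-1$ cells, each of a type $(k,d)$ with $k\ge1$ and $d<2mk$. Hence $A_m$ is finite, with $2^m$ cells.*

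*Proof.* Let $I=\{i_1<\dots<i_k\}$ be a nonempty subset of $\{1,\dots,m\}$. Let $D_I$ be the space of complex $k\times m$ matrices $r$ of Euclidean norm one such that
$$r_{a,j}=0\ \text{ for } j<i_a,\qquad r_{a,i_a}\in[0,\infty).$$
This is a closed disc of dimension
$$d_I=\sum_{i\in I}\big(2(m-i)+1\big)-1<2mk.$$
Its interior is the set where all the pivots $r_{a,i_a}$ are positive.

The *type* of $x\in S(mV)$ is the set of indices $i$ such that $xe_i$ is not in the span of $xe_1,\dots,xe_{i-1}$. By Gram–Schmidt, the natural map
$$\mathcal J(\mathbb C^k,V)\times D_I\to S(mV),\qquad (f,r)\mapsto fr,$$
takes $\mathcal J(\mathbb C^k,V)\times\operatorname{int}D_I$ bijectively onto the vectors of type $I$.

Suppose $r\in\partial D_I$, and let $I'=\{i'_1<\dots<i'_{k'}\}$ be the type of $fr$. The shape of $r$ gives $k'\le k$ and $i'_a\ge i_a$. Also $I'\neq I$, because the columns indexed by $I$ are dependent. Thus $d_{I'}<d_I$.

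Attach the cells in order of $d_I$. At each stage the pushout maps continuously and bijectively onto the union of the corresponding types. This map is a homeomorphism, since its source is compact and its target is Hausdorff. Finally, the mapping cone $A_m$ of $Z_m\to S^0$ has one further cell. ∎

It follows that $\tau_m$ and $T_m$ preserve level equivalences, homotopy pullbacks and filtered homotopy colimits.

A map of spaces is *$q$-connected* if all its homotopy fibres are $(q-1)$-connected. This is no condition when $q<0$. A map of functors $f$ has *slope $s$* if there is a constant $c$ such that every $f_V$ is $(2s\dim V-c)$-connected.

**Lemma 2.** *Let $f$ have slope $m+1$.*

1. *$T_mf$ is a level equivalence.*
2. *If $f$ is a map of finite functors and $P$ is $m$-polynomial, then $\mathrm{Nat}(f,P)$ is a weak equivalence.*

*Proof.* (1) Put $q=2(m+1)\dim V-c$. For each $(k,d)$-cell of $Z_{m+1}$, the map $f_{V\oplus\mathbb C^k}$ is $(q+1+d)$-connected, since $d<2(m+1)k$. Lifting cell by cell shows that $(\tau_mf)_V$ is $(q+1)$-connected. So each application of $\tau_m$ lowers $c$ by one, and $T_mf$ is a level equivalence.

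(2) Write $[-,-]$ for maps in the level homotopy category of functors. For every $B$, the composite
$$[B,P]\to[T_mB,T_mP]\to[B,T_mP]$$
is a bijection, because $P\to T_mP$ is a level equivalence. So $[f,P]$ is a retract of the bijection $[T_mf,T_mP]$, and is itself a bijection.

The same holds for $f\wedge Y_+$ for every CW complex $Y$, since this map also has slope $m+1$. Thus $\mathrm{Nat}(f,P)$ is bijective on free homotopy classes of maps from every CW complex. ∎

The shift $F\mapsto F(V\oplus-)$ has a left adjoint $B\mapsto B[V]$. The space $B[V](W)$ consists of pairs $(f,b)$ with $f\in\mathcal J(V,W)$ and $b\in B(f(V)^\perp)$, with all pairs $(f,*)$ identified. This left adjoint takes cells to cells. Hence the Thom space functor
$$\mathcal J_n(V,-):=A_n[V]$$
is finite, and $F^{(n)}(V)=\mathrm{Nat}(\mathcal J_n(V,-),F)$.

We use the following standard estimate twice.

> **(T)** Pulling back a vector bundle of real rank $r$ along a $p$-connected map gives a $(p+r)$-connected map of Thom spaces.

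Restriction $\mathcal J(V\oplus V',W)\to\mathcal J(V,W)$ is a map between $(2\dim W-c)$-connected Stiefel manifolds, with $c$ independent of $W$. It induces the map of Thom spaces
$$\mathcal J_n(V\oplus V',-)\wedge S^{nV'}\to\mathcal J_n(V,-).\tag{1}$$
By (T), this map has slope $n+1$. Lemma 2 therefore gives
$$P^{(n)}(V)\xrightarrow{\ \simeq\ }\Omega^{nV'}P^{(n)}(V\oplus V')\qquad\text{for $n$-polynomial }P.\tag{2}$$

## 3. The calculation

For a spectrum-valued functor $M$, let $\mathrm{nat}(B,M)$ be the spectrum with spaces $\mathrm{Nat}(B,M_j)$. If $B$ is finite, this spectrum is the top of a finite tower of level fibrations, with one fibre $\Omega^dM(\mathbb C^k)$ for each $(k,d)$-cell.

So for finite $B$, the functor $\mathrm{nat}(B,-)$ preserves stable equivalences. Up to equivalence, it commutes with homotopy colimits, with smashing with a spectrum, and with $\Omega^\infty M=\operatorname{hocolim}_j\Omega^jM_j$.

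**Proposition 3.**

1. *The action of $H$ on $A_n$ gives a stable equivalence*
$$\alpha:\Sigma^\infty H_+\to N:=\mathrm{nat}(A_n,\Sigma^\infty A_n).$$
2. *The spectrum $\mathrm{nat}(A_{n+1},\Sigma^\infty A_n)$ is stably trivial.*

*Proof.* (1) The space $A_n(\mathbb C^n)$ is the one-point compactification of the space of $n\times n$ matrices. Let $\Delta$ consist of the singular matrices and $\infty$. This is the union of the images of $A_n(\mathbb C^{n-1})$ under all isometries $\mathbb C^{n-1}\to\mathbb C^n$. Hence every natural map $A_n\to A_n\wedge S^j$ takes $\Delta$ into $\Delta\wedge S^j$.

Gram–Schmidt, applied to rows, gives an $H$-homeomorphism $\mathrm{GL}_n(\mathbb C)\cong\mathbb R^{n^2}\times H$. Therefore
$$A_n(\mathbb C^n)/\Delta\cong S^{n^2}\wedge H_+.$$
Evaluate a natural map at $\mathbb C^n$, pass to this quotient, and restrict to $S^{n^2}\wedge\{1\}_+$. This defines a map of spectra
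$$\beta:N\to\Omega^{n^2}(S^{n^2}\wedge\Sigma^\infty H_+).$$
The composite $\beta\alpha$ is the unit of the loop–suspension adjunction, which is a stable equivalence. So $\alpha$ is injective on homology with coefficients in any field.

By Lemma 1, $N$ is built from $2^n$ stable spheres $\Omega^d\Sigma^\infty S^{2nk}$. Its homology therefore has total dimension at most $2^n$. The homology of $\mathrm U(n)$ is an exterior algebra on $n$ generators, of total dimension exactly $2^n$. So $\alpha$ is a homology isomorphism over every field. Both spectra are finite, so $\alpha$ is a stable equivalence.

(2) The functor $A_{n+1}=A_1\wedge A_n$ is the mapping cone of the projection $p:Z_1\wedge A_n\to A_n$. Since $Z_1=\mathcal J(\mathbb C,-)_+$, we have $Z_1\wedge A_n=\big(A_n(\mathbb C\oplus-)\big)[\mathbb C]$. Thus $p^*$ is the map
$$N\to\mathrm{nat}\big(S^{\mathbb C^n}\wedge A_n,\ S^{\mathbb C^n}\wedge \Sigma^\infty A_n\big)\simeq\Omega^{\mathbb C^n}(S^{\mathbb C^n}\wedge N)$$
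that restricts a natural map to the objects $\mathbb C\oplus V$.

Under the equivalence $\alpha$, this map is adjoint to the homeomorphism $(z,u)\mapsto(uz,u)$ of $S^{\mathbb C^n}\wedge H_+$. So $p^*$ is a stable equivalence, and its fibre is trivial. ∎

Orthogonal spectra are functors on a category $\mathbf O$ of real inner product spaces. Here $\mathbf O(U,U')$ is the Thom space of pairs consisting of an isometry $U\to U'$ and a vector orthogonal to its image. A *cell spectrum* in $\mathrm{Sp}[G]$ is one built from cells $G_+\wedge\mathbf O(U,-)\wedge D^d_+$. Every object receives a trivial fibration from a cell spectrum.

For a cell spectrum $X$, let $G$ act diagonally on $X(nV\oplus\mathbb R^j)$, and put
$$M_X(V)=(\mathrm{sh}^{nV}X)/H,\qquad \Phi X=\Omega^\infty M_X.$$
The residual action of $G/H$ makes $\Phi X$ a functor with reality.

Because each cell has a factor $G_+$, the levels of $\mathrm{sh}^{nV}X$ and of $S^{nV}\wedge X$ are free based $H$-cell complexes. Their orbits are therefore homotopy orbits. We obtain natural $C_2$-equivariant stable equivalences
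$$(S^{nV}\wedge X)_{hH}=EG_+\wedge_H(S^{nV}\wedge X)\to(S^{nV}\wedge X)/H\to M_X(V).\tag{3}$$
So $\Phi X$ is a model for the functor in part (b) of the Theorem.

**Corollary 4.** *Let $X$ be a cell spectrum.*

1. *The map $\theta_0:X\to\mathrm{nat}(A_n,M_X)$ given by the structure maps of $X$ is a stable equivalence.*
2. *$\Phi X$ is $n$-polynomial.*
3. *If $f$ is a map of finite functors of slope $n+1$, then $\mathrm{nat}(f,M_X)$ is a stable equivalence.*

*Proof.* (1) The map $\theta_0$ is defined and natural for all cell $H$-spectra $X$. Up to equivalence, both sides preserve cofibre sequences and wedges. So it suffices to check the generator $X=\Sigma^\infty H_+$. There, by (3), $\theta_0$ is $\alpha$ composed with inversion in $H$.

(2) The homotopy fibre of $M_X(V)\to\mathrm{nat}(Z_{n+1},M_X(V\oplus-))$ is
$$\mathrm{nat}(A_{n+1},M_X(V\oplus-))\simeq\big(\mathrm{nat}(A_{n+1},\Sigma^\infty A_n)\wedge S^{nV}\wedge X\big)_{hH}\simeq *.$$
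So $\Omega^\infty\mathrm{sh}^jM_X$ is $n$-polynomial for every $j\ge0$.

(3) Apply Lemma 2(2) to all the functors $\Omega^\infty\mathrm{sh}^jM_X$. ∎

## 4. The Quillen equivalence

Let $U$ be a real inner product space. A complex isometry $f:\mathbb C^n\otimes_{\mathbb R}U\to V$ determines a real isometry
$$\hat f:U\to nV,\qquad \hat f(u)=n^{-1/2}\sum_{i=1}^n e_i\otimes f(e_i\otimes u).$$
Let $K_U(V)\subset\mathbf O(U,nV)$ be the part of the Thom space lying over the isometries $\hat f$.

This subspace is $G$-invariant. Indeed, $h\in H$ replaces $f$ by $f\circ(h^{\mathsf T}\otimes1)$, and conjugation replaces $f$ by $\bar f$. Composition makes $K_U(V)$ covariant in $V\in\mathcal J$ and contravariant in $U\in\mathbf O$. Define
$$\tilde LX=\int^{U\in\mathbf O}K_U\wedge X(U),\qquad LX=(\tilde LX)/H,\qquad RF(U)=\mathrm{Nat}(K_U,F).$$
Here $G$ acts diagonally on $\tilde LX$, through $C_2$ on $F$, and by conjugation on $RF$. The functor $L$ is left adjoint to $R$.

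Let $\rho\subset\mathbb C^n\otimes\mathbb C^n$ be the real orthogonal complement of $\sum e_i\otimes e_i$. Splitting $V$ into the image of $f$ and its complement gives
$$K_U\cong \mathcal J_n(\mathbb C^n\otimes U,-)\wedge S^{\rho\otimes U},\qquad RF(U)\cong\Omega^{\rho\otimes U}F^{(n)}(\mathbb C^n\otimes U).\tag{4}$$
In particular, $K_U$ is finite and $K_0=A_n$.

Since $\rho\oplus\mathbb R=n\mathbb C^n$, the structure map $K_{U\oplus U'}\wedge S^{U'}\to K_U$ is the smash product of $S^{\rho\otimes U}$ with a map of the form (1). It therefore has slope $n+1$. By (2), $RP$ is an $\Omega$-spectrum whenever $P$ is $n$-polynomial.

The action of $\mathbf O$ on a cell spectrum $X$ gives a $G$-map $\kappa:\tilde LX(V)\to X(nV)$. Passing to orbits gives a map in $\mathcal E$,
$$\gamma:LX\to\Phi X.$$

**Lemma 5.** *The map $T_n\gamma$ is a level equivalence, and $\Phi X$ is $n$-homogeneous.*

*Proof.* By Corollary 4, $\Phi X$ is $n$-polynomial. The spectrum $X$ is the filtered union of its finite subcomplexes, and $L$, $\Phi$, $T_n$ and $T_{n-1}$ commute with this homotopy colimit. So we may assume that $X$ is finite. Put $v=\dim V$, and let $c$ denote constants depending only on $X$.

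We claim that for all $j\ge0$,
$$\tilde LX(V)\wedge S^j\to X(nV\oplus\mathbb R^j)\quad\text{is }\big(2(n+1)v+j-c\big)\text{-connected}.\tag{5}$$
For the spectrum $\mathbf O(U,-)$, this is the map $K_U(V)\wedge S^j\to\mathbf O(U,nV\oplus\mathbb R^j)$. It comes from pulling back a bundle of rank $2nv+j-\dim U$ along $f\mapsto\hat f$, which is a map between $(2v-c)$-connected Stiefel manifolds. So (T) applies. The general case follows by induction on cells, since $q$-connected maps are preserved by homotopy pushouts and by smashing with CW complexes.

Both sides of (5) are free based $H$-cell complexes, so the estimate also holds for their orbits. Now factor $\gamma$ as
$$LX\to\Omega^\infty\Sigma^\infty LX\to\Omega^\infty M_X.$$
The second map has slope $n+1$, by (5). The space $LX(V)$ is built from the Thom spaces $K_U(V)$, so it is $(2nv-c)$-connected. By Freudenthal's theorem, the first map has slope $2n\ge n+1$. Lemma 2 shows that $T_n\gamma$ is a level equivalence.

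By (3), $\Phi X\to *$ has slope $n$. So $T_{n-1}\Phi X\simeq *$, again by Lemma 2. ∎

**Proof of (a).** A Quillen adjunction is a Quillen equivalence if its right adjoint reflects weak equivalences between fibrant objects and its derived unit is an isomorphism [Ho, Corollary 1.3.16]. We check the three conditions.

*$R$ is a right Quillen functor.* Let $p$ be a fibration in $\mathcal E$. Since each $K_U$ is finite, $Rp$ is a level fibration and a levelwise homotopy pullback of $RT_np$. The latter is a map of $\Omega$-spectra, so $Rp$ is a stable fibration. If $p$ is also a weak equivalence, then $RT_np$ is a level equivalence by (4), and hence so is $Rp$.

*$R$ reflects weak equivalences between fibrant objects.* For $n$-polynomial $P$, formulas (2) and (4) give a natural weak equivalence
$$P^{(n)}(\mathbb C^v)\to\Omega^{2n(2n^2v-v)}P^{(n)}(\mathbb C^{2n^2v})\cong RP(\mathbb R^{2nv}).$$
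The claim follows, because a stable equivalence of $\Omega$-spectra is a level equivalence.

*The derived unit is an isomorphism.* It suffices to consider a fibrant cell spectrum $X$. By Lemma 5, $\gamma$ is a weak equivalence from $LX$ to a fibrant object. So the derived unit is represented by the adjoint $\gamma^\flat:X\to R\Phi X$.

The action of $K_U(V)\subset\mathbf O(U,nV)$ on $X$ defines a map $\theta_U:\mathrm{sh}^UX\to\mathrm{nat}(K_U,M_X)$. It fits into a commutative square
$$\begin{array}{ccc}
X&\xrightarrow{\ \theta_0\ }&\mathrm{nat}(K_0,M_X)\\
\downarrow&&\downarrow\\
\Omega^U\mathrm{sh}^UX&\xrightarrow{\ \Omega^U\theta_U\ }&\mathrm{nat}(K_U\wedge S^U,M_X).
\end{array}$$
The left map is a stable equivalence. So are the top and right maps, by Corollary 4. Hence $\theta_U$ is a stable equivalence. At level $U$, the map $\gamma^\flat$ is the composite of weak equivalences
$$X(U)\to\Omega^\infty\mathrm{sh}^UX\xrightarrow{\ \Omega^\infty\theta_U\ }\Omega^\infty\mathrm{nat}(K_U,M_X)\to\mathrm{Nat}(K_U,\Phi X).\qquad∎$$

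## 5. The classification

**Lemma 6.** *Let $f$ be a map of $n$-homogeneous functors. If $f^{(n)}$ is a level equivalence, then so is $f$.*

*Proof.* We first prove the following statement.

> $(*)$ A map $g:E\to F$ of $n$-homogeneous functors is a level equivalence if its homotopy fibres over the base points are weakly contractible.

We may assume that $g$ is a level fibration. Let $y\in F(V)$. Since $T_{n-1}F\simeq *$, the point $y$ maps into the base component of some $\tau_{n-1}^jF(V)$. Evaluating $j$ times at a point of $S(n\mathbb C)$ shows that $y$ maps into the base component of $F(V\oplus\mathbb C^j)$.

We show that $g^{-1}(y)$ is weakly contractible by induction on such a $j$, for all $V$ and $y$ at once. The case $j=0$ is the hypothesis. For $j>0$, let $Q(W)$ be the fibre of $g$ over the image of $y$ in $F(V\oplus W)$. By induction, $Q(W)$ is weakly contractible for $W\ne0$.

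Since $E$ and $F$ are $n$-polynomial, $g^{-1}(y)$ is weakly equivalent to the corresponding fibre of $\tau_ng$. That fibre is the space of natural maps $S((n+1)W)\to Q(W)$. It is weakly contractible, because every cell in Lemma 1 has $k\ge1$. This proves $(*)$.

Now let $D$ be the homotopy fibre of $f$. It is $n$-homogeneous, and $D^{(n)}\simeq *$. Since $D^{(n)}$ is the homotopy fibre of $D\to\tau_{n-1}D$, the functor $\Omega D$ is $(n-1)$-polynomial. Hence
$$\Omega D\simeq T_{n-1}\Omega D\simeq\Omega T_{n-1}D\simeq *.$$
Applying $(*)$ to $*\to D$ gives $D\simeq *$. Applying $(*)$ to $f$ finishes the proof. ∎

**Proof of (b).** The first assertion follows from (3) and Lemma 5, applied to a cell approximation of $\Theta$.

Let $F$ be $n$-homogeneous, and choose a cell approximation $X\to RF$. By (a), its adjoint $LX\to F$ is a weak equivalence. This means that $T_nLX\to T_nF$ is a level equivalence on $n$-th derivatives. Consider the following maps in $\mathcal E$:
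$$\Phi X\xrightarrow{\ \simeq\ }T_n\Phi X\xleftarrow{\ \simeq\ }T_nLX\longrightarrow T_nF\xleftarrow{\ \simeq\ }F.$$
The marked maps are level equivalences, by Lemma 5 and the hypothesis on $F$. So all five functors are $n$-homogeneous. By Lemma 6, the remaining map is a level equivalence too. ∎

Deleting $C_2$ throughout gives the same results for ordinary unitary calculus.

## 6. Recovering the three-step zig-zag

The spaces $\mathcal J_n(V,W)\subset\mathbf O(nV,nW)$ are the morphism spaces of a category $\mathcal J_n$ with a $G$-action. Let $\mathcal D$ be the category of $G$-equivariant continuous functors from $\mathcal J_n$ to based $G$-spaces. In its stable model structure:

- the weak equivalences are detected by the groups $\operatorname{colim}_q\pi_{k+2nq}Y(\mathbb C^q)$, for $k\in\mathbb Z$;
- the fibrations are the level fibrations whose squares of adjoint structure maps are homotopy cartesian;
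- the trivial fibrations are the level trivial fibrations.

Define $\mathcal D'$ in the same way from $\mathcal J_1$, on which $G$ acts through $C_2$. In [T2], these two categories are called $C_2\ltimes\mathrm U(n)\mathcal E^{\mathbf R}_n$ and $C_2\ltimes\mathcal E_1^{\mathbf R}[\mathrm U(n)]$. The right adjoints in Taggart's zig-zag are
$$\mathcal E\xrightarrow{\ \mathrm{ind}\ }\mathcal D\xleftarrow{\ \xi^*\ }\mathcal D'\xrightarrow{\ \psi\ }\mathrm{Sp}[G],$$
$$\mathrm{ind}\,F=F^{(n)},\qquad \xi^*Y(V)=Y(nV),\qquad\psi Y(U)=\Omega^{iU}Y(\mathbb C\otimes U).$$
The action on $Y(nV)$ is diagonal. The left adjoint of $\mathrm{ind}$ restricts to $\mathcal J$ and takes $H$-orbits.

**Proof of (c).** Each $K_U$ is a functor on $\mathcal J_n$, so $\tilde L$ takes values in $\mathcal D$. By (4), its right adjoint is
$$\psi_nY(U)=\Omega^{\rho\otimes U}Y(\mathbb C^n\otimes U).$$
Comparing left adjoints gives $R\cong\psi_n\circ\mathrm{ind}$. Define also $r:\mathrm{Sp}[G]\to\mathcal D$ and $r':\mathrm{Sp}[G]\to\mathcal D'$ by
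$$rX(V)=X(nV),\qquad r'X(V)=X(V).$$
Then $r=\xi^*r'$.

The functor $\mathrm{ind}$ is right Quillen by (2), exactly as for $R$. The functors $\xi^*$, $\psi$ and $\psi_n$ only reindex and take loops, so they are right Quillen too. By cofinality, these three functors, as well as $r$ and $r'$, preserve the stable homotopy groups. So all five preserve and reflect weak equivalences.

Let $X$ be a fibrant cell spectrum. By (5) with $j=0$, and passage to filtered colimits, $\kappa:\tilde LX\to rX$ is a weak equivalence in $\mathcal D$. Its adjoint $X\to\psi_nrX$ consists of the structure maps
$$X(U)\to\Omega^{\rho\otimes U}X(U\oplus(\rho\otimes U)),$$
which are weak equivalences. So the unit $X\to\psi_n\tilde LX$ is a weak equivalence. Hence $\psi_n$ is a Quillen equivalence, and $r$ induces its inverse on homotopy categories.

The same argument applies with $1$ in place of $n$ and with $G$ acting on $V$ through $C_2$. In that case $\rho=i\mathbb R$. So $\psi$ is a Quillen equivalence, and $r'$ induces its inverse.

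Now $r=\xi^*r'$ shows that $\xi^*$ is a Quillen equivalence. Likewise, $R\cong\psi_n\circ\mathrm{ind}$ and part (a) show that $\mathrm{ind}$ is one. Finally, on homotopy categories,
$$\Theta_F^n=\psi\,(\xi^*)^{-1}\,\mathrm{ind}\,F\cong r^{-1}\,\mathrm{ind}\,F\cong\psi_n\,\mathrm{ind}\,F\cong RF.\qquad∎$$

## Appendix. The standard foundations

The constructions here are due to Weiss [W1, W2] and Barnes–Oman [BO]. They use only Section 2.

### A.1. The poset form of $\tau_m$

Consider the topological poset of nonzero complex subspaces $E\subset\mathbb C^{m+1}$. By Yoneda,
$$\operatorname{holim}_E F(V\oplus E)=\mathrm{Nat}(C_+,F(V\oplus-)),\qquad C(W)=\operatorname{hocolim}_E\mathcal J(E,W).$$
A point of $C(W)$ consists of a flag $E_0\subsetneq\dots\subsetneq E_k$, positive weights $t_i$ with sum one, and an isometry $f:E_k\to W$. Send it to $f\circ\sum t_ip_i$, where $p_i$ is the orthogonal projection onto $E_i$.

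By polar decomposition and the spectral theorem, this is a bijection onto the maps $\mathbb C^{m+1}\to W$ of operator norm one. It is continuous with compact source, and it commutes with conjugation. Rescaling gives $C_+\cong Z_{m+1}$. So the homotopy limit is $\tau_mF(V)$.

The poset displayed in the definition in the April 2020 version of [T2, §2] contains only subspaces with a real basis. It must be read as the poset above, in agreement with the sphere-bundle proposition of [T2, §1] and the localising maps of [T2, §2]. Otherwise even $F(V)=\Omega^\infty\Sigma^\infty S^V$ would fail to be $1$-polynomial. Indeed, the real lines in $\mathbb C^2$ form a circle, $F(\mathbb C)$ is $1$-connected and $F(\mathbb C^2)$ is $3$-connected. So the homotopy limit at $V=0$ would be connected, whereas $F(0)$ is not.

### A.2. Idempotence of $T_m$

Write $T=T_m$ and $\tau=\tau_m$, and let $\mathrm{Map}$ denote derived mapping spaces. The projection
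$$s:Z_{m+1}[V]\to\mathcal J(V,-)_+$$
represents $F(V)\to\tau F(V)$. It has slope $m+1$, so $Ts$ is a level equivalence by Lemma 2.

Since $T\tau^jF$ is a subtelescope of $TF$, each map of arrows
$$\mathrm{Map}(s,\tau^jF)\to\mathrm{Map}(s,TF)$$
factors through the equivalence $\mathrm{Map}(Ts,TF)$. The source and target of $s$ are finite, so every relative homotopy class of $\mathrm{Map}(s,TF)$ comes from some stage $j$. It is therefore trivial. Thus $TF$ is $m$-polynomial.

Permuting variables gives compatible isomorphisms $\tau^j\tau F\cong\tau\tau^jF$. These identify $T(F\to\tau F)$, up to level equivalence, with the equivalence $TF\to\tau TF$. So both canonical maps $TF\to TTF$ are level equivalences.

### A.3. The model structure

The level model structure on $\mathcal E$ is proper and cellular. The coaugmented functor $T_n$ preserves level equivalences and homotopy pullbacks, and it is homotopy idempotent by A.2. By [Bo, Theorem 9.3], such a functor defines a proper model structure with the same cofibrations, the $T_n$-equivalences as weak equivalences, and the fibrations of Section 1.

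Its fibrant objects are the $n$-polynomial functors. It is therefore the left Bousfield localisation at the maps $(C_2)_+\wedge s$, with $m=n$, and so it is cellular [Hi, Theorem 4.1.1].

A right proper cellular model category has a right Bousfield localisation at any set of objects [Hi, Theorem 5.1.1]. Localising at the objects $(C_2)_+\wedge\mathcal J_n(V,-)$ gives the $n$-homogeneous model structure.
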